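\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{DEF}[lem]{Definition}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Graphical models for homeomorphism groups:\\ Every non-Archimedean geometry comes from a Stone space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The homeomorphism group of a countable Stone space has one of three coarse geometries. We determine which geometries occur for arbitrary second countable Stone spaces: they are exactly those of the non-Archimedean Polish groups. More precisely, every non-Archimedean Polish group is the quotient of the homeomorphism group of such a space by a closed, coarsely bounded normal subgroup.

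It follows that every Cayley--Abels--Rosendal graph, and in particular every locally finite Cayley graph, is a Cayley--Abels--Rosendal graph for the homeomorphism group of a Stone space. It also follows that every non-Archimedean Polish group is a continuous quotient of the mapping class group of a planar surface.
\end{abstract}

\section{Introduction}

A \emph{second countable Stone space} is a space homeomorphic to a closed subset of the Cantor set. Its homeomorphism group, with the compact--open topology, is Polish and \emph{non-Archimedean}, meaning that every identity neighborhood contains an open subgroup. Rosendal~\cite{Rosendal} equips such groups with a large-scale geometry, in which coarsely bounded sets play the role that finite sets play in a countable group. Branman, Domat, Hoganson and Lyman~\cite{BDHL} model this geometry by a \emph{Cayley--Abels--Rosendal graph}. This is a countable connected simplicial graph with a continuous action of the group that has one orbit of vertices, finitely many orbits of edges, and coarsely bounded vertex stabilizers.

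Their main theorem concerns the countable Stone space $X_{\alpha,n}$ with $n$ points of maximal Cantor--Bendixson rank $\alpha>0$. The group $\Homeo(X_{\alpha,n})$ is locally bounded, and it is coarsely bounded exactly when $n=1$. For $n>1$ it is boundedly generated exactly when $\alpha$ is a successor, and in that case they construct a Cayley--Abels--Rosendal graph. Domat, Hoganson and Lyman~\cite{DHL} later proved that these three cases are the coarse equivalence classes. The models are a point, the infinite Hamming cube, and the set of leaves of a one-ended tree.

Here we remove the assumption that the space is countable and find all of the geometries that arise.

\begin{thmA}
For every non-Archimedean Polish group $G$ there are a second countable Stone space $X$ and a continuous, open, surjective homomorphism
\[
\Homeo(X)\longrightarrow G
\]
whose kernel is a coarsely bounded group. This homomorphism is a coarse equivalence, and $\Homeo(X)$ is coarsely bounded, locally bounded or boundedly generated if and only if $G$ has the same property.
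\end{thmA}

The hypothesis cannot be weakened, since every Polish quotient of $\Homeo(X)$ is non-Archimedean. As $\Homeo(X)$ is itself such a group, we obtain a complete list of geometries and a complete list of graphical models.

\begin{corB}
Let $X$ range over the second countable Stone spaces.
\begin{enumerate}[(1)]
\item The coarse equivalence classes of the groups $\Homeo(X)$ are exactly those of the non-Archimedean Polish groups.
\item A graph is a Cayley--Abels--Rosendal graph for some $\Homeo(X)$ if and only if it is a Cayley--Abels--Rosendal graph for some topological group.
\end{enumerate}
\end{corB}

For example, every finitely generated group is quasi-isometric to some $\Homeo(X)$. So $\Homeo(X)$ can be quasi-isometric to a line, a trivalent tree or the hyperbolic plane. Its asymptotic dimension can take any value, whereas for countable $X$ it is $0$ or $\infty$ \cite[Corollary~B]{DHL}. Taking $G=\Z^{\N}$ gives a group that is not locally bounded. Note that Theorem~A says which geometries occur; it does not give a procedure for reading off the geometry from an arbitrary given space.

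Since Stone spaces appear as end spaces, there is also a consequence for surfaces.

\begin{corC}
Every non-Archimedean Polish group, and in particular every countable group, is a continuous quotient of the mapping class group of a planar surface.
\end{corC}

For comparison, Horbez, Qing and Rafi~\cite{HQR} show for many infinite-type surfaces that every countable group \emph{embeds} in a quotient of the mapping class group.

The nearest precedent for Theorem~A is Ketonen's theorem~\cite{Ketonen} that every countable commutative semigroup embeds in the semigroup of homeomorphism types of second countable Stone spaces under disjoint union. We do not use that result, but we borrow two ideas from the same subject. One is the free adjunction of refinements to a commutative monoid, as in Wehrung~\cite{Wehrung} and Ara--Exel~\cite{AraExel}. The other is the passage, due to Vaught and Dobbertin~\cite{Dobbertin}, from a monoid with refinement to a Cantor set whose clopen subsets are labelled by the monoid. Boldrini and Prasad~\cite{BoldriniPrasad} recently used refinement monoids in a similar way to construct actions without dynamical comparison.

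Three further steps are needed here. We adjoin refinements $G$-equivariantly, so that $G$ becomes a quotient of the symmetry group of the labelled Cantor set. We make a second kind of adjunction, along a long cycle, which forces the kernel to be coarsely bounded without collapsing the action of $G$ (Lemma~\ref{lem:cycle}). Finally, we encode the labels in the topology of a larger space without changing the coarse geometry. Section~\ref{sec:coarse} collects background, Section~\ref{sec:monoids} contains the algebra, and Section~\ref{sec:stone} builds the space.

\section{Coarsely bounded subsets and quotients}\label{sec:coarse}

A subset of a topological group $G$ is \emph{coarsely bounded in $G$} if it has bounded orbits in every continuous isometric action of $G$. This property passes to closures and to images under continuous homomorphisms. The group is \emph{coarsely bounded} if it is so in itself, \emph{locally bounded} if some identity neighborhood is coarsely bounded in it, and \emph{boundedly generated} if some generating set is. We will always check boundedness with the following criterion.

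\begin{lem}[Proposition 2.15 of~\cite{Rosendal}]\label{lem:criterion}
A subset $A$ of a Polish group $G$ is coarsely bounded in $G$ if and only if for each identity neighborhood $U$ there are a finite set $F\subset G$ and $k\ge 1$ with $A\subset (FU)^k$.
\end{lem}

\begin{lem}[cf.\ Proposition 4.37 of~\cite{Rosendal}]\label{lem:quotient}
Let $\pi\colon H\to G$ be a continuous surjective homomorphism of Polish groups whose kernel is coarsely bounded in $H$. Then $\pi$ is open and is a coarse equivalence, and $A\subset H$ is coarsely bounded in $H$ if and only if $\pi(A)$ is coarsely bounded in $G$. In particular, $H$ is coarsely bounded, locally bounded or boundedly generated if and only if $G$ is.
\end{lem}

\begin{proof}
The map is open by the open mapping theorem for Polish groups, and the cited proposition states that it is a coarse equivalence. Suppose $\pi(A)$ is coarsely bounded, and let $U$ be an identity neighborhood in $H$. Lemma~\ref{lem:criterion}, applied to $\pi(U)$, gives $A\subset (FU)^k\ker\pi$ for some finite $F\subset H$ and some $k$. Applying it also to $\ker\pi$ shows that $A$ is coarsely bounded. The remaining claims follow.
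\end{proof}

Throughout, $\N$ contains $0$. A \emph{partition} of a Stone space is a finite ordered partition into nonempty clopen sets, and its \emph{stabilizer} consists of the elements preserving every piece. In any closed subgroup of $\Homeo(X)$, these stabilizers form a neighborhood basis of the identity. If $V$ is the stabilizer of $\cP$, then
\begin{equation}\label{eq:doublecoset}
(a\cP,b\cP)\text{ and }(\cP,d\cP)\text{ lie in the same orbit}\quad\Longrightarrow\quad a^{-1}b\in VdV.
\end{equation}
As in \cite[Section~4.2]{BDHL}, we can therefore prove coarse boundedness by joining translates of $\cP$ by short paths in a graph of partitions.

\section{Monoids with prescribed symmetry}\label{sec:monoids}

Fix a non-Archimedean Polish group $G$ and a neighborhood basis $G=G_0\ge G_1\ge\cdots$ of open subgroups. Note that open subgroups of $G$ have countable index. In this section we build a monoid whose elements will label the clopen subsets of a Cantor set.

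\begin{DEF}
A \emph{system} consists of
\begin{itemize}
\item a countable commutative monoid $M$, on which $G$ acts by automorphisms with open stabilizers, and a $G$-fixed element $u\in M$;
\item a $\Q$-vector space $E$ and a $G$-invariant homomorphism $M\to E$, written $x\mapsto[x]$;
\item linear functionals $\nu,\chi\colon E\to\Q$.
\end{itemize}
We call $[x]$ the \emph{class} of $x$, and write $\nu(x)$ and $\chi(x)$ for $\nu([x])$ and $\chi([x])$. We require that $\nu(u)=\chi(u)=1$, that $\nu(x)>0$ and $\chi(x)\in\N$ for all $x\neq0$, and that $G$ fixes every $x$ with $\chi(x)=0$.

An element $x\in M$ is \emph{small} if $\nu(x)\le1$ and $\chi(x)\le1$. A small element $x$ is \emph{rigid} if every element of $M$ with class $[x]$ lies in the orbit $Gx$.
\end{DEF}

Summands of small elements are small. One should think of $\nu$ as a probability measure and of $\chi$ as a point mass. The purpose of $\chi$ is to ensure that, in any decomposition of a small element, $G$ moves at most one summand.

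Let $p=(p_1,\dots,p_n)$ be a tuple of nonzero elements with sum $u$. A \emph{table over $p$} is a matrix $T$ with entries in $M$ such that $\sum_jT_{ij}=p_i$ and $\sum_iT_{ij}=p_j$. It is a \emph{product table} if $\nu(T_{ij})=\nu(p_i)\nu(p_j)$ for all $i,j$. Our aim is the following.

\begin{prop}\label{prop:system}
There is a system with these properties.
\begin{enumerate}[(a)]
\item If $s\ne0$ is small and $s=\sum_i a_i=\sum_j b_j$ with nonzero summands, then there are $z_{ij}\in M$ with $\sum_jz_{ij}=a_i$, $\sum_iz_{ij}=b_j$ and $\nu(z_{ij})=\nu(a_i)\nu(b_j)/\nu(s)$.
\item For each tuple $p=(p_1,\dots,p_n)$ of nonzero elements with sum $u$ there is $r\ge2$ as follows. For every table $T$ and every product table $D$ over $p$, there are $z_c\in M$, indexed by $c\in\{1,\dots,n\}^r$, such that for all $i,j$,
\[
\sum_{c\,:\,c_t=i,\ c_{t+1}=j}z_c=D_{ij}\quad(1\le t<r),\qquad\qquad \sum_{c\,:\,c_r=i,\ c_1=j}z_c=T_{ij}.
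\]
\item Every nonzero small element is a sum of two nonzero rigid elements.
\item For each $n$, some summand of $u$ has stabilizer $G_n$.
\end{enumerate}
\end{prop}

Property (d) is easy to arrange. We obtain the others by adjoining the required elements freely, and the work lies in showing that (d) survives.

\subsection{Gluing}

An \emph{extension} of systems is an equivariant homomorphism $M\to M'$ together with an inclusion $E\subset E'$, compatible with $u$, classes, $\nu$ and $\chi$, such that
\begin{enumerate}[label=(E\arabic*)]
\item the map $M\to M'$ is injective on small elements, and
\item every small element of $M'$ whose class lies in $E$ comes from $M$.
\end{enumerate}
Extensions preserve the stabilizers of small elements by (E1), and they preserve rigidity by (E2). A composition of extensions is an extension. The direct limit of a sequence of extensions is a system extending each term.

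\begin{DEF}
A \emph{gluing datum} over a system consists of
\begin{itemize}
\item a finite set $C$ of \emph{cells}, with weights $\nu\colon C\to\Q_{>0}$ and $\chi\colon C\to\{0,1\}$, where $\chi$ takes the value $1$ on at most one cell, denoted $c_*$;
\item a finite family $(C_e,x_e)_{e\in I}$, where $C_e\subset C$ and $x_e\in M$ satisfy $\nu(x_e)=\sum_{c\in C_e}\nu(c)$ and $\chi(x_e)=\sum_{c\in C_e}\chi(c)$.
\end{itemize}
For $\varphi\in\Q^I$ put $\widehat\varphi=\sum_e\varphi(e)1_{C_e}\in\Q^C$, and for $f\in\Q^C$ put $\nu(f)=\sum_c\nu(c)f(c)$. The datum is \emph{consistent} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item If $\varphi\in\Q^I$ and $\widehat\varphi=0$, then $\sum_e\varphi(e)[x_e]=0$.
\item If $\varphi\in\Q^I$, $\widehat\varphi\in\N^C$ and $\nu(\widehat\varphi)\le1$, then $\widehat\varphi=\widehat\theta$ for some $\theta\in\N^I$.
\item If $\varphi,\theta\in\N^I$, $\widehat\varphi=\widehat\theta$ and $\nu(\widehat\varphi)\le1$, then $\sum_e\varphi(e)x_e=\sum_e\theta(e)x_e$ in $M$.
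\end{enumerate}
\end{DEF}

Given a datum, let $G'$ be the common stabilizer of the $x_e$, which is an open subgroup. Form a countable $G$-set in which $c_*$ has orbit $G/G'$ and the other cells are distinct fixed points. Let $\Lambda$ be the free commutative monoid on this $G$-set. Define $M'$ to be the quotient of $M\oplus\Lambda$ by the relations
\begin{equation}\label{eq:relations}
gx_e=\sum_{c\in C_e}gc\qquad(g\in G,\ e\in I).
\end{equation}
Let $E'$ be the quotient of $E\oplus\Q^C$ by the span of the vectors $(-[x_e],1_{C_e})$. Give $gc$ the class of $(0,1_{\{c\}})$, and extend $\nu$ and $\chi$ to $E'$ using the weights of the cells. These data form a system.

\begin{lem}\label{lem:gluing}
If the datum is consistent, then $M\to M'$ is an extension.
\end{lem}

\begin{proof}
The map $E\to E'$ is injective by (G1). Call elements of $M\oplus\Lambda$ \emph{words}. A word representing a small element contains at most one translate of $c_*$, so it can be written as
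\[
w=y+gf,\qquad y\in M,\quad g\in G,\quad f\in\N^C,
\]
where $gf$ stands for $\sum_cf(c)\,gc$. Its class lies in $E$ exactly when $f=\widehat\varphi$ for some $\varphi\in\Q^I$. Call such a word \emph{old}. Since $\nu(f)\le1$, we may take $\varphi\in\N^I$ by (G2), and we set
\[
\rho(w)=y+g\sum_e\varphi(e)x_e\in M.
\]
This is independent of $\varphi$ by (G3). It is also independent of $g$. Indeed, if $f$ involves $c_*$, then $w$ determines the coset $gG'$, and $G'$ fixes each $x_e$. Otherwise every $x_e$ with $\varphi(e)>0$ has $\chi(x_e)=0$, and so is fixed by $G$.

One application of \eqref{eq:relations} exchanges words $w_0+gx_e$ and $w_0+g1_{C_e}$. It preserves classes, so if one of these words is old then both are. In that case write $w_0=y+g_0f$. We may assume $g_0=g$: if $\chi(x_e)=1$ then $f$ does not involve $c_*$ and $g_0$ is arbitrary, and if $\chi(x_e)=0$ then $g$ is arbitrary. Because $(y+gx_e)+gf$ is old, $f=\widehat\varphi$ for some $\varphi\in\N^I$. Increasing $\varphi(e)$ by one represents $f+1_{C_e}$, so $\rho$ takes the same value on both words.

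Thus $\rho(w)$ depends only on the image of $w$ in $M'$. Since $\rho(y)=y$ for small $y\in M$, we get (E1). Since $w$ and $\rho(w)$ have the same image in $M'$, we get (E2).
\end{proof}

\subsection{Paths and Cycles}

Our main consistent data come from directed graphs. A \emph{network} is a finite directed multigraph whose vertices lie in levels $0,\dots,\ell$, with every edge going from one level to the next. A \emph{route} is a directed path from level $0$ to level $\ell$, and we require every vertex to lie on a route. Vertices outside levels $0$ and $\ell$ are \emph{interior}.

Let $I$ be the set of edges, $C$ the set of routes, and $C_e$ the set of routes through $e$. Then $\widehat\varphi(c)$ is the sum of $\varphi$ along $c$. For a vertex $v$, let $\partial_v\in\Z^I$ equal $1$ on the edges entering $v$, $-1$ on the edges leaving $v$, and $0$ elsewhere. The next lemma is a version of standard facts about marked graphs~\cite{CHEP}.

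\begin{lem}\label{lem:network}
In any network the following hold.
\begin{enumerate}[(1)]
\item If $\varphi\in\Q^I$ and $\widehat\varphi=0$, then $\varphi=\sum_v\psi(v)\partial_v$, summed over the interior vertices. The coefficients $\psi(v)$ can be taken to be integers if $\varphi\in\Z^I$.
\item If $\varphi\in\Q^I$ and $\widehat\varphi\in\N^C$, then $\widehat\varphi=\widehat\theta$ for some $\theta\in\N^I$.
\item If $\varphi,\theta\in\N^I$ and $\widehat\varphi=\widehat\theta$, then $\varphi$ and $\theta$ are joined by a sequence in $\N^I$ whose steps have the form $\pm\partial_v$ with $v$ interior.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), let $\psi(v)$, for $v$ interior, be the least sum of $\varphi$ along a path from level $0$ to $v$. Put $\psi=0$ on levels $0$ and $\ell$. For an edge $e$ from $v$ to $w$, set
\[
\theta(e)=\psi(v)+\varphi(e)-\psi(w).
\]
Then $\theta=\varphi-\sum_v\psi(v)\partial_v$ and $\widehat\theta=\widehat\varphi$. If $w$ is in level $\ell$, then $\theta(e)$ is a value of $\widehat\varphi$. Otherwise $\theta(e)$ is nonnegative and is the difference of the sums along two paths ending at $w$. Continuing both paths in the same way shows that it is a difference of two values of $\widehat\varphi$. So $\theta=0$ in case (1), and $\theta\in\N^I$ in case (2).

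For (3), use (1) to write $\varphi-\theta=\sum_v\psi(v)\partial_v$, with $\psi$ integral and zero on levels $0$ and $\ell$. We induct on $\sum_v|\psi(v)|$. If $\psi\neq0$, then after possibly exchanging $\varphi$ and $\theta$ we have $\max\psi>0$. Among the vertices attaining the maximum, choose $w$ of least level. Each edge $e$ from a vertex $v$ to $w$ satisfies $\varphi(e)=\theta(e)+\psi(w)-\psi(v)\ge1$. Hence $\varphi-\partial_w\in\N^I$, and the induction hypothesis applies to $\varphi-\partial_w$ and $\theta$.
\end{proof}

Call edge labels $x_e\in M$ \emph{balanced} at $v$ if the labels entering $v$ and the labels leaving $v$ have the same sum in $M$. In that case $\sum_e\partial_v(e)[x_e]=0$, and a step $\pm\partial_v$ within $\N^I$ does not change $\sum_e\varphi(e)x_e$. So Lemma~\ref{lem:network} gives (G1)--(G3) for any network whose labels are balanced at the interior vertices.

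Property (b) asks for the same conclusion when the levels are arranged in a circle. Lemma~\ref{lem:network} is false in that setting. However, if the circle is long, a function with $\nu(f)\le1$ cannot involve all of it, and we can cut the circle open.

\begin{lem}\label{lem:cycle}
Let $p=(p_1,\dots,p_n)$ be a tuple of nonzero elements with sum $u$. Put
\[
\delta=\min_i\nu(p_i),\qquad k=\lfloor\delta^{-3}\rfloor+1,\qquad r=2k+1.
\]
For every table $T$ and product table $D$ over $p$, some extension contains elements $z_c$ satisfying the equations in Proposition~\ref{prop:system}(b).
\end{lem}

\begin{proof}
Take vertices $(t,i)$ for $1\le t\le r$ and $1\le i\le n$. For $t<r$, \emph{layer $t$} consists of an edge from $(t,i)$ to $(t+1,j)$, labelled $D_{ij}$, for each pair $i,j$. Layer $r$ consists of an edge from $(r,i)$ to $(1,j)$, labelled $T_{ij}$, whenever $T_{ij}\ne0$. The labels are balanced at every vertex.

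Let $C$ be the set of $c\in\{1,\dots,n\}^r$ with $T_{c_rc_1}\neq0$. We view $c$ as a closed path of length $r$, and let $C_e$ be the set of these paths through $e$. Put
\[
\nu(c)=\nu(T_{c_rc_1})\prod_{t=2}^{r-1}\nu(p_{c_t}).
\]
This is a probability measure on $C$. Under it, $c_2,\dots,c_{r-1}$ and the pair $(c_r,c_1)$ are independent, and each $c_t$ equals $i$ with probability $\nu(p_i)$. Exactly one index $i_*$ has $\chi(p_{i_*})=1$. In any table over $p$, the entry in position $(i_*,i_*)$ has $\chi=1$ and all others have $\chi=0$. With $c_*=(i_*,\dots,i_*)$ we therefore have a gluing datum.

By Lemma~\ref{lem:gluing}, it suffices to prove that this datum is consistent; we then take $z_c=c$ for $c\in C$ and $z_c=0$ otherwise. Observe that deleting any one layer $t<r$ leaves a balanced network whose routes are exactly the elements of $C$.

For (G3), note that each label in layers $1,\dots,2k$ has $\nu\ge\delta^2$. So each of $\varphi$ and $\theta$ is nonzero on at most $\delta^{-2}<k$ of these layers. Both vanish on some common layer. We delete it and apply Lemma~\ref{lem:network}(3).

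For (G1) and (G2), suppose $\varphi\in\Q^I$ and that $f=\widehat\varphi$ lies in $\N^C$ with $\nu(f)\le1$. We claim that $f$ is independent of one of the coordinates $c_2,c_4,\dots,c_{2k}$. For $t=2,4,\dots,2k$, define
\[
\varepsilon_t(c)=f(c)-\min\{f(c') : c'\text{ agrees with }c\text{ outside coordinate }t\}.
\]
This function takes values in $\N$ and depends only on $(c_{t-1},c_t,c_{t+1})$. No layer meets two of the even levels, so we can carry out all $k$ minimizations at once. Hence $f(c)-\sum_t\varepsilon_t(c)$ is a value of $f$, and $f\ge\sum_t\varepsilon_t$. Since $r\ge5$, the coordinates $c_{t-1},c_t,c_{t+1}$ are independent, so $\nu(\varepsilon_t)\ge\delta^3$ unless $\varepsilon_t=0$. As $k\delta^3>1\ge\nu(f)$, some $\varepsilon_t$ vanishes, which proves the claim.

Fix this $t$, and write $\varphi_s(i,j)$ for the values of $\varphi$ on layer $s$. For all $h$ and $j$, the sum $\varphi_{t-1}(h,i)+\varphi_t(i,j)$ is independent of $i$. Taking $h=1$ shows that $\varphi_t(i,j)=\alpha(i)+\beta(j)$ for some rational functions $\alpha,\beta$ on $\{1,\dots,n\}$. Then
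\[
\varphi+\sum_i\alpha(i)\partial_{(t,i)}-\sum_j\beta(j)\partial_{(t+1,j)}
\]
vanishes on layer $t$. This modification changes neither $\widehat\varphi$ nor $\sum_e\varphi(e)[x_e]$. Deleting layer $t$ and applying parts (1) and (2) of Lemma~\ref{lem:network} gives (G1) and (G2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Let $M_0$ have generators $a_n$ and $b_{n,S}$, for $n\in\N$ and $S\in G/G_n$, and relations
\[
b_{n,S}=a_n+b_{n+1,S'}\qquad\text{whenever }S'\subset S.
\]
Let $G$ fix each $a_n$ and send $b_{n,S}$ to $b_{n,gS}$. Put $u=b_{0,G}$, and take $E=\Q^2$ with coordinates $(\nu,\chi)$, where $[a_n]=(2^{-n-1},0)$ and $[b_{n,S}]=(2^{-n},1)$. This is a system. The only words obtainable from $b_{n,S}$ by the relations are
\[
a_n+\dots+a_{m-1}+b_{m,S'}\qquad(m\ge n,\ S'\subset S).
\]
So for fixed $n$ the elements $b_{n,S}$ are distinct, and the summand $b_{n,G_n}$ of $u$ has stabilizer $G_n$. Thus (d) holds in $M_0$ and in all of its extensions.

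Next we solve any single instance of (a), (b) or (c) in an extension. For (b) this is Lemma~\ref{lem:cycle}, where $r$ depends only on the numbers $\nu(p_i)$.

For (a), take the network with one vertex in each of the levels $0,1,2$. Label its first set of parallel edges by the first decomposition $s=\sum_ia_i$, and its second set by the second decomposition $s=\sum_jb_j$. Give the route $(i,j)$ the weights $\nu(a_i)\nu(b_j)/\nu(s)$ and $\chi(a_i)\chi(b_j)$. The labels are balanced, so Lemmas~\ref{lem:network} and~\ref{lem:gluing} apply, and the cells are the required $z_{ij}$.

For (c), let $x\ne0$ be small. Take $C=\{c,c'\}$ with $\nu(c)=\nu(c')=\nu(x)/2$, $\chi(c)=\chi(x)$ and $\chi(c')=0$, and the single pair $(C,x)$. This datum is clearly consistent, and $x=c+c'$ in the extension. Suppose a word $y+gf$ has the class of $c$. Then for some $q\in\Q$,
\[
[y]=-q[x]\qquad\text{and}\qquad f=1_{\{c\}}+q1_C.
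\]
The second equation gives $q=f(c')\ge0$. Applying $\nu$ to the first then gives $q=0$ and $y=0$. So the word is $gc$, and $c$ is rigid. The same argument applies to $c'$.

Each system has only countably many instances of (a), (b) and (c). We can therefore choose extensions $M_0\to M_1\to\cdots$ so that every instance arising at some stage is solved at a later one. An instance in the direct limit involves finitely many elements and equations, so it arises at a finite stage. Solutions persist under extension, and hence the direct limit is the required system.
\end{proof}

\section{Homeomorphism Groups of Second Countable Stone Spaces}\label{sec:stone}

Fix a system as in Proposition~\ref{prop:system}. We will build spaces $K\subset Y\subset X$ and continuous surjections of Polish groups
\[
\Homeo(X)\longrightarrow H_Y\longrightarrow H_K\longrightarrow G,
\]
where $H_K\le\Homeo(K)$ and $H_Y\le\Homeo(Y)$ are closed subgroups. Write $L_K$, $L_Y$ and $L_X$ for the kernels of the maps from $H_K$, $H_Y$ and $\Homeo(X)$ to $G$. We show in turn that each of these kernels is coarsely bounded.

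\subsection{A Labelled Cantor Set}

A \emph{labelling} of a Cantor set $K$ is a finitely additive map $\mu$ from its clopen subsets to $M$ such that $\mu(K)=u$, $\mu(A)=0$ exactly when $A=\varnothing$, and
\begin{enumerate}
\item[(V)] whenever $\mu(A)=x+y$, there is a clopen $B\subset A$ with $\mu(B)=x$ and $\mu(A\setminus B)=y$.
\end{enumerate}
These are the V-measures of~\cite{Dobbertin}. Since we have refinement only for small elements, we include the usual proof of their existence and uniqueness.

\begin{lem}[cf.~\cite{Dobbertin}]\label{lem:vaught}
The Cantor set admits a labelling. If $\mu,\mu'$ are labellings and $\mu(A)=\mu'(A')$, then there is a homeomorphism $h\colon A\to A'$ with $\mu'(hB)=\mu(B)$ for all clopen $B\subset A$.
\end{lem}

\begin{proof}
We build an increasing sequence of finite Boolean algebras whose atoms carry nonzero labels, starting from one atom labelled $u$. Suppose an element $A$ of the current algebra has label $x+y$ with $x,y\ne0$. Apply Proposition~\ref{prop:system}(a) to this decomposition and the decomposition given by the atoms of $A$. This splits each of those atoms in two and produces the set $B$ required by (V). We schedule the countably many such requirements so that all are met. The union of the algebras is countable, and it is atomless by Proposition~\ref{prop:system}(c). Its Stone space is thus a labelled Cantor set.

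For the second claim, suppose that partitions of $A$ and $A'$ have been matched so that corresponding pieces have equal labels. By (V), any refinement of either partition can be matched by a refinement of the other. Alternating sides yields a label-preserving isomorphism of the clopen algebras, and hence $h$.
\end{proof}

Fix a labelled Cantor set $(K,\mu)$, and abbreviate $[\mu(A)]$ and $\nu(\mu(A))$ to $[A]$ and $\nu(A)$. Fix also successively finer partitions $\cP_1=(K),\cP_2,\dots$ such that every clopen set is a union of pieces of some $\cP_n$. Define the closed subgroup
\[
H_K=\{h\in\Homeo(K) : [hA]=[A]\text{ for all clopen }A\}.
\]

\begin{prop}\label{prop:pi}
For each $h\in H_K$ there is a unique $\pi(h)\in G$ with $\mu(hA)=\pi(h)\mu(A)$ for all clopen $A$. The map $\pi\colon H_K\to G$ is a continuous surjective homomorphism.
\end{prop}

\begin{proof}
Let $h\in H_K$. By Proposition~\ref{prop:system}(c) and (V), each nonempty clopen $A$ splits as $B\sqcup B'$ with rigid labels, and we may assume $\chi(\mu(B'))=0$. Rigidity gives $\mu(hB)=g\mu(B)$ for some $g\in G$, and $\mu(hB')=\mu(B')=g\mu(B')$. Thus $\mu(hA)\in G\mu(A)$.

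For a partition $\cP$, let $G_{\cP}$ be the open subgroup fixing the labels of all its pieces. By Proposition~\ref{prop:system}(d), each $G_n$ contains $G_{\cP}$ for all sufficiently fine $\cP$. Put
\[
S_{\cP}(h)=\{g\in G:\mu(hA)=g\mu(A)\text{ for every piece }A\text{ of }\cP\}.
\]
At most one piece of $\cP$ has a label that is moved by $G$, so $S_{\cP}(h)$ is nonempty by the previous paragraph. It is a left coset of $G_{\cP}$, and it shrinks when $\cP$ is refined.

Choose $g_n\in S_{\cP_n}(h)$, and note that $g_n^{-1}\in S_{h\cP_n}(h^{-1})$. For $m\ge n$ we get
\[
g_n^{-1}g_m\in G_{\cP_n}\qquad\text{and}\qquad g_ng_m^{-1}\in G_{h\cP_n}.
\]
So $(g_n)$ is Cauchy for the two-sided uniformity, in which every Polish group is complete \cite[Section~1.2]{BeckerKechris}. Its limit $\pi(h)$ lies in each of the closed sets $S_{\cP}(h)$, as required. It is unique because $\bigcap_{\cP}G_{\cP}$ is trivial.

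Uniqueness implies that $\pi$ is a homomorphism. It is continuous because it maps the stabilizer of $\cP$ into $G_{\cP}$. Finally, for $g\in G$ the map $g\mu$ is another labelling. Lemma~\ref{lem:vaught} gives $h\in\Homeo(K)$ with $\mu(hA)=g\mu(A)$ for all $A$, and $h\in H_K$ because classes are $G$-invariant.
\end{proof}

The kernel $L_K$ is the group of homeomorphisms preserving $\mu$. Property (b) was designed for the next proof.

\begin{prop}\label{prop:LK}
The group $L_K$ is coarsely bounded. Moreover, for each partition $\cP=(P_1,\dots,P_n)$ of $K$ there is $d\in L_K$ with $P_i\cap dP_j\neq\varnothing$ for all $i,j$.
\end{prop}

\begin{proof}
Let $V$ be the stabilizer of $\cP$ in $L_K$, and put $p_i=\mu(P_i)$. By Lemma~\ref{lem:vaught}, the orbit $L_K\cP$ consists of all partitions with labels $p$. Two such partitions $\cQ,\cR$ determine a table over $p$, namely $T(\cQ,\cR)_{ij}=\mu(Q_i\cap R_j)$. By the same lemma, pairs with equal tables lie in the same $L_K$-orbit.

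Proposition~\ref{prop:system}(a) supplies a product table $D$ over $p$, and all of its entries are nonzero. By (V), there is $d\in L_K$ with $T(\cP,d\cP)=D$. This proves the second claim.

Let $r$ be given by Proposition~\ref{prop:system}(b). For $h\in L_K$, take the elements $z_c$ associated with $D$ and $T=T(h\cP,\cP)$. Using (V), split each $hP_i\cap P_j$ into possibly empty clopen sets $A_c$ with $\mu(A_c)=z_c$, where $c$ runs over the tuples with $c_r=i$ and $c_1=j$. Define partitions $\cQ^1,\dots,\cQ^r$ by
\[
Q^t_i=\bigcup_{c\,:\,c_t=i}A_c.
\]
They all have labels $p$, and
\[
\cQ^1=\cP,\qquad \cQ^r=h\cP,\qquad T(\cQ^t,\cQ^{t+1})=D\quad(1\le t<r).
\]
By \eqref{eq:doublecoset}, $h\in(VdV)^{r-1}$. Neither $d$ nor $r$ depends on $h$, so Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Recording Classes by Counting}

The group $H_K$ is defined by linear data, which we can record by counting points. For each $n\ge1$, choose a linear functional $\lambda_n\colon E\to\Q$ such that
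\begin{itemize}
\item $\lambda_n([A])\ge\nu(A)/2$ for every piece $A$ of $\cP_n$, and $\lambda_n([K])\le2$;
\item $\lambda_n$ is injective on the finite set of classes of unions of pieces of $\cP_n$.
\end{itemize}
For instance, take $\nu+\epsilon\lambda$, where $\lambda$ is injective on that finite set and $\epsilon>0$ is a sufficiently small rational. Choose an integer $q_n\ge1$ so that $q_n\lambda_n([A])$ is an integer for each piece $A$ of $\cP_n$.

Let $F_n\subset K\times(\frac1{n+1},\frac1n)$ be a finite set with exactly $q_n\lambda_n([A])$ points above each such piece. Identify $K$ with $K\times\{0\}$, and put
\[
Y=K\cup\bigcup_{n\ge1}F_n\subset K\times[0,1].
\]
This is a second countable Stone space. For clopen $A\subset K$, write $A^+=Y\cap(A\times[0,1])$. The clopen subsets of $Y$ are the sets that differ from some $A^+$ by finitely many isolated points. If $A$ is a union of pieces of $\cP_n$, then
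\begin{equation}\label{eq:count}
|F_n\cap A^+|=q_n\lambda_n([A])\ge\tfrac14\nu(A)\,|F_n|.
\end{equation}
Let $H_Y$ be the closed subgroup of $\Homeo(Y)$ that preserves each $F_n$.

\begin{lem}\label{lem:liftY}
Restriction to $K$ is a continuous surjection $H_Y\to H_K$.
\end{lem}

\begin{proof}
Let $h\in H_Y$ and let $A\subset K$ be clopen. The sets $h(A^+)$ and $(hA)^+$ differ by finitely many points, so $|F_n\cap A^+|=|F_n\cap(hA)^+|$ for large $n$. By \eqref{eq:count} and the choice of $\lambda_n$, we get $[A]=[hA]$. So restriction maps $H_Y$ into $H_K$, and it is clearly continuous.

Conversely, let $h\in H_K$. Let $k(n)$ be the largest $k\le n$ such that $\cP_n$ refines $h\cP_k$; then $k(n)\to\infty$. By \eqref{eq:count}, some permutation of $F_n$ takes $F_n\cap A^+$ to $F_n\cap(hA)^+$ for every piece $A$ of $\cP_{k(n)}$. These permutations extend $h$ to a bijection of $Y$. For every clopen $A\subset K$, this bijection takes $A^+$ to $(hA)^+$ up to finitely many isolated points, so it is a homeomorphism.
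\end{proof}

Note that a lift may be changed to the identity on any finitely many of the $F_n$.

\begin{lem}\label{lem:LY}
The group $L_Y$ is coarsely bounded.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:quotient} and Proposition~\ref{prop:LK}, it suffices to show that the kernel of $L_Y\to L_K$ is coarsely bounded in $L_Y$.

Every identity neighborhood in $L_Y$ contains the stabilizer $V$ of a partition of the following form. For some partition $(P_1,\dots,P_m)$ of $K$ and some $n_0$, its pieces are the singletons of $F_1\cup\dots\cup F_{n_0}$ and the sets $Q_i=P_i^+\setminus(F_1\cup\dots\cup F_{n_0})$. Take $d$ from Proposition~\ref{prop:LK}, lift it to $L_Y$, and put $\eta=\frac14\min_i\nu(P_i\cap dP_1)>0$. By \eqref{eq:count}, after increasing $n_0$ we have
\begin{equation}\label{eq:room}
|F_n\cap Q_i\cap dQ_1|\ge\lceil\eta|F_n|\rceil\qquad(n>n_0,\ 1\le i\le m).
\end{equation}

Let $\Sigma=\bigoplus_{n>n_0}\Sym(F_n)\le L_Y$. An element of $L_Y$ that fixes $K$ pointwise preserves all the sets $F_n\cap Q_i$ for large $n$. It therefore lies in $\Sigma_0\Sigma V$, where $\Sigma_0=\prod_{n\le n_0}\Sym(F_n)$ is finite. Each element of $\Sigma$ is a product of at most two involutions in $\Sigma$, so it remains to bound these involutions.

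Write such an involution as a product of disjoint transpositions. Those contained in a single $Q_i$ belong to $V$. In each $F_n$, divide the others into $\lceil1/\eta\rceil$ batches, each with at most $\lceil\eta|F_n|\rceil$ transpositions. A batch moves at most $\lceil\eta|F_n|\rceil$ points of each $Q_i$. By \eqref{eq:room}, some permutation of $F_n$ preserving every $Q_i$ conjugates the batch into $\Sym(F_n\cap dQ_1)$. We can do this for all $n$ at once, and every element of $\Sigma$ supported in $dQ_1$ lies in $dVd^{-1}$. Hence the involution lies in $(VdVd^{-1}V)^{\lceil1/\eta\rceil}$, and Lemma~\ref{lem:criterion} applies.
\end{proof}

\subsection{Making the Marking Topological}

It remains to force every homeomorphism to preserve each $F_n$. We do this by attaching decorated Cantor sets to the isolated points of $Y$. Similar decorations are a common way to produce distinct types of ends; see for example~\cite{MannRafi}.

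Let $W_0$ be a Cantor set. For $k\ge1$, compactify the vertex set of the rooted binary tree by its Cantor set of ends, and replace each vertex by a clopen copy of $X_{k-1,1}$, where $X_{0,1}$ is a point. Call the result $W_k$.

\begin{lem}\label{lem:W}
The spaces $W_k$ are pairwise non-homeomorphic. If $B\subset W_k$ is clopen, then $B\sqcup W_k\cong W_k$, and $B$ is either countable or homeomorphic to $W_k$.
\end{lem}

\begin{proof}
The claims about $B$ are standard for $k=0$, so let $k\ge1$. A clopen subset of $W_k$ is a finite disjoint union of copies of $W_k$ and clopen subsets of $X_{k-1,1}$. In particular, $k-1$ is the largest Cantor--Bendixson rank of a countable clopen subset. Since $W_0$ has no nonempty countable clopen subset, the spaces are distinct.

Shifting along a ray of the tree gives $X_{k-1,1}\sqcup W_k\cong W_k$. Separating the root gives $W_k\cong X_{k-1,1}\sqcup W_k\sqcup W_k\cong W_k\sqcup W_k$. By the classification of countable Stone spaces~\cite{MS}, a clopen $B\subset X_{k-1,1}$ satisfies either $B\cong X_{k-1,1}$ or $B\sqcup X_{k-1,1}\cong X_{k-1,1}$. In both cases $B\sqcup W_k\cong W_k$. The remaining claims follow.
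\end{proof}

For $n\ge1$, let $J_n=W_0\sqcup\dots\sqcup W_n$, and let $Z_n$ be the one-point compactification of $J_n\times\N$. Embed $Z_n$ in the part of the middle-thirds Cantor set lying in $[0,1/n]$, sending the added point to $0$. Define
\[
X=(K\times\{0\})\cup\bigcup_{n\ge1}(F_n\times Z_n)\subset Y\times[0,1].
\]
This is a second countable Stone space, and we identify $Y$ with $Y\times\{0\}\subset X$.

\begin{lem}\label{lem:liftX}
Restriction to $Y$ is a continuous surjection $\Homeo(X)\to H_Y$.
\end{lem}

\begin{proof}
Let $\Omega_k$ be the set of points of $X$ with arbitrarily small clopen neighborhoods homeomorphic to $W_k$. Every neighborhood of a point of $Y$ contains clopen copies of both $W_0$ and $W_1$, so $\Omega_k$ misses $Y$ by Lemma~\ref{lem:W}. By the same lemma, $\Omega_k$ is the union of the Cantor sets of ends in the attached copies of $W_k$ (for $k=0$, the whole copies). Therefore
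\[
Y=\overline{\Omega_0}\cap\overline{\Omega_1}\qquad\text{and}\qquad F_n=(Y\cap\overline{\Omega_n})\setminus\overline{\Omega_{n+1}}.
\]
So every homeomorphism of $X$ restricts to an element of $H_Y$, and restriction is continuous. Conversely, $h\in H_Y$ extends to $X$ by $(y,z)\mapsto(hy,z)$.
\end{proof}

Call a clopen subset of $X$ \emph{peripheral} if it misses $Y$. By compactness and Lemma~\ref{lem:W}, a peripheral set $B$ satisfies $B\sqcup J_n\cong J_n$ for all large $n$. A clopen set meeting $K$ contains peripheral copies of every $J_n$.

For clopen $A,B\subset X$, write $A\approx B$ if $A\cap Y=B\cap Y$ and some homeomorphism $A\to B$ fixes this set pointwise. We have
\begin{equation}\label{eq:absorb}
A\cap Y=B\cap Y\ \text{ and }\ A\cap K\ne\varnothing\quad\Longrightarrow\quad A\approx B.
\end{equation}
Indeed, $A\setminus B$ and $B\setminus A$ are peripheral, so each can be absorbed into a peripheral copy of some $J_n$ inside $A\cap B$.

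\begin{lem}\label{lem:LX}
The group $L_X$ is coarsely bounded.
\end{lem}

\begin{proof}
Let $L'$ be the group of homeomorphisms of $X$ fixing $Y$ pointwise, which is the kernel of $L_X\to L_Y$. By Lemmas~\ref{lem:quotient} and~\ref{lem:LY}, it suffices to show that $L'$ is coarsely bounded in $L_X$.

A \emph{tail} at $y\in F_n$ is a set obtained from $\{y\}\times Z_n$ by removing an initial finite string of the copies of $J_n$. Any two tails at $y$ are related by $\approx$. Every partition of $X$ has a refinement $\cQ$ in which $Q_1,\dots,Q_m$ meet $K$ and each $Q_i$ with $i>m$ is a tail or is peripheral. Let $V$ be the stabilizer of such a $\cQ$ in $L_X$. By Proposition~\ref{prop:LK} and the lifts constructed above, there is $d\in L_X$ that is the identity on each $Q_i$ with $i>m$, and such that $Q_i\cap dQ_j$ meets $K$ for all $i,j\le m$.

Given $h\in L'$, we construct a partition $\cR=\cR(h)$ in the same position relative to both $\cQ$ and $h\cQ$.
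\begin{itemize}
\item If $Q_i$ is a tail at $y\in F_n$, let $R_i\subset Q_i\cap hQ_i$ be a tail at $y$ such that $(Q_i\cap hQ_i)\setminus R_i$ still contains a clopen copy of $J_n$.
\item For the peripheral pieces $Q_i$, choose pairwise disjoint peripheral sets $R_i\cong Q_i$ inside $Q_1\cap hQ_1$.
\item Put $O=\bigcup_{i>m}(Q_i\cup hQ_i)$ and $O'=\bigcup_{i>m}R_i$. Let $R_1=(dQ_1\cup O)\setminus O'$, and let $R_j=dQ_j\setminus(O\cup O')$ for $2\le j\le m$.
\end{itemize}
For every $j$ we have $R_j\cap Y=dQ_j\cap Y$, and $R_j\approx dQ_j$; for $j\le m$ this uses \eqref{eq:absorb}. Thus $\cR$ lies in the orbit $L_X\cQ$.

Now let $\cQ'$ be either $\cQ$ or $h\cQ$. The nonempty intersections $Q'_i\cap R_j$ are as follows.
\begin{itemize}
\item For $i,j\le m$, we have $Q'_i\cap R_j\approx Q_i\cap dQ_j$ by \eqref{eq:absorb}.
\item If $Q_i$ is a tail at $y\in F_n$, then $Q'_i\cap R_i\approx Q_i$. The set $Q'_i\cap R_1=Q'_i\setminus R_i$ is peripheral, contains a clopen copy of $J_n$, and is homeomorphic to a compact open subset of $J_n\times\N$. By Lemma~\ref{lem:W} it is homeomorphic to $J_n$.
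\item If $Q_i$ is peripheral, then $Q'_i\cap R_1=Q'_i$ and $Q'_1\cap R_i=R_i$ are peripheral copies of $Q_i$.
\end{itemize}
Up to $\approx$, this list depends neither on $h$ nor on the choice of $\cQ'$. So the three pairs
\[
(\cQ,\cR(1)),\qquad(\cQ,\cR(h)),\qquad(h\cQ,\cR(h))
\]
lie in one $L'$-orbit. Write $\cR(1)=a\cQ$ and $\cR(h)=b\cQ$ with $a,b\in L_X$. By \eqref{eq:doublecoset}, both $b$ and $h^{-1}b$ lie in $VaV$. Hence $L'\subset VaVa^{-1}V$, and Lemma~\ref{lem:criterion} finishes the proof.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~A]
Lemma~\ref{lem:liftX}, Lemma~\ref{lem:liftY} and Proposition~\ref{prop:pi} give a continuous surjective homomorphism $\Homeo(X)\to G$. Its kernel $L_X$ is a coarsely bounded group by Lemma~\ref{lem:LX}, and so it is coarsely bounded in $\Homeo(X)$. Lemma~\ref{lem:quotient} gives the other assertions.
\end{proof}

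\begin{proof}[Proof of Corollary~B]
Part (1) follows from Theorem~A and the fact that each $\Homeo(X)$ is a non-Archimedean Polish group.

For (2), let $\Gamma$ be a Cayley--Abels--Rosendal graph for a topological group $H$. Let $G$ be the closure of the image of $H$ in $\Aut(\Gamma)$, with the permutation topology. Then $G$ is a non-Archimedean Polish group with one orbit of vertices and finitely many orbits of edges. A vertex stabilizer $G_v$ is open in $G$, so it is the closure of the image of $H_v$. It is therefore coarsely bounded in $G$. Apply Theorem~A, and let $\Homeo(X)$ act on $\Gamma$ through $G$. The orbits are unchanged, and the vertex stabilizers are open and, by Lemma~\ref{lem:quotient}, coarsely bounded. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary~C]
Embed the space $X$ of Theorem~A in the sphere. Its complement is a planar surface with end space $X$. The action on ends gives a continuous homomorphism from the mapping class group to $\Homeo(X)$, which is onto by the classification of surfaces~\cite{Richards}. Compose it with $\Homeo(X)\to G$.
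\end{proof}

\end{document}
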